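\documentclass{article}
\usepackage[scale=0.7]{geometry}
\usepackage{amsthm,amssymb,amsmath,dsfont}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\title{The coexistence threshold of\\ the grass-bushes-trees process on a scale-free network}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
In the grass-bushes-trees process, two contact processes share a graph. Trees, with birth rate $\lambda_\T$, may replace bushes, whereas bushes, with birth rate $\lambda_\B$, need empty vertices. We determine how much more fertile the bushes must be to coexist with the trees on a configuration model with degree exponent $\tau\in(2,3)$, $\tau\ne5/2$. As $\lambda_\T\to0$, the critical ratio $\lambda_\B/\lambda_\T$ converges to $1/(\tau-2)$ if $\tau<5/2$, and to the root of $r^{2\tau-3}=r+1$ if $\tau>5/2$. The first value is the mean-field one, and at $\tau=5/2$ the limit jumps from $2$ to the golden ratio. Above the threshold both types survive for an exponentially long time. Below it, surviving trees drive the density of bushes to zero and eliminate them in subexponential time.
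\end{abstract}

\section{Introduction and results}

In the contact process on a graph, an occupied vertex becomes empty at rate $1$ and gives birth onto each neighbour at rate $\lambda$. We use its graphical construction: Poisson \emph{death marks} on the vertices, Poisson \emph{arrows} on the directed edges, and \emph{paths} that run forward in time, may follow arrows, and avoid death marks.

The grass-bushes-trees process of Durrett and Swindle \cite{DS} has two such populations, with rates $\lambda_\T,\lambda_\B$ and independent marks. The trees $(\T_t)$ ignore the bushes. A vertex belongs to the set $\B_t$ of bushes if a bush path leads to it from $\B_0$ without meeting a tree. In ecology this models a trade-off between competition and colonisation \cite{Has}, and in epidemiology it models superinfection of one strain by another. In both settings one asks what advantage in birth rate compensates for losing every encounter.

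Fernley and Valesin \cite{FV} took up this question on the erased configuration model $G_n$. Its $n$ vertices have independent stub-counts with a law $p$ such that
\[
p(\{3,4,\dots\})=1,\qquad p(k)\sim\beta k^{-\tau},
\]
conditioned to have an even sum. The stubs are matched uniformly, loops are deleted and parallel edges are merged. They showed that the two types cannot coexist if $\tau<2$ or if $\lambda_\B\le\lambda_\T$, and that for $\tau>2$ the bushes survive for an exponential time if $\lambda_\T$ is small and $\lambda_\B$ is large. For small $\lambda_\T$, this places the phase boundary somewhere between $\lambda_\T$ and a large constant.

Small rates are where scale-free networks are most distinctive. The mean-field theory of \cite{PV} predicts that a single type persists at every rate when $\tau\le3$. Chatterjee and Durrett \cite{CD} proved persistence for $\tau>3$ as well, and Mountford, Valesin and Yao \cite{MVY} found the order of the metastable density. For two strains with superinfection, the mean-field equations were analysed in \cite{WSL}. We locate the phase boundary of the stochastic model to first order.

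\begin{definition}
We say that \emph{coexistence} holds at $(\lambda_\T,\lambda_\B)$ if for every $\gamma>0$ there is $c>0$ such that, with high probability, $G_n$ satisfies
\[
\P(\T_{e^{cn}}\ne\varnothing,\ \B_{e^{cn}}\ne\varnothing)\ge1-e^{-cn}\qquad\text{whenever }|\T_0|,|\B_0|\ge\gamma n .
\]
We say that \emph{displacement} holds if there is $A$ such that, for every $\gamma>0$,
\[
\sup_{\T_0,\B_0}\ \sup_{t\ge n^A}\P(\T_t\ne\varnothing,\ |\B_t|>\gamma n)
\qquad\text{and}\qquad
\sup_{\T_0,\B_0}\P(\T_{e^{\gamma n}}\ne\varnothing,\ \B_{e^{\gamma n}}\ne\varnothing),
\]
which are functions of $G_n$, tend to $0$ in probability.
\end{definition}

\begin{theorem}\label{main}
Let $\tau\in(2,3)\setminus\{5/2\}$, and put
\[
r_\tau=\begin{cases}1/(\tau-2)&\text{if }\tau<5/2,\\ \text{the root in $(1,\infty)$ of }\ r^{2\tau-3}=r+1&\text{if }\tau>5/2.\end{cases}
\]
\begin{itemize}
\item[(a)] If $r<r_\tau$, then displacement holds for all small enough $\lambda_\T$ and all $\lambda_\B\le r\lambda_\T$.
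\item[(b)] If $r>r_\tau$, then coexistence holds for all small enough $\lambda_\T$ and all $\lambda_\B\ge r\lambda_\T$.
\end{itemize}
In particular, $\inf\{\lambda_\B:\text{coexistence holds}\}\sim r_\tau\lambda_\T$ as $\lambda_\T\to0$.
\end{theorem}

So the two types can coexist when both rates are arbitrarily small. The required advantage diverges as $\tau\downarrow2$, at the edge of the region where \cite{FV} excludes coexistence altogether. Our second result shows that the coexistence region also extends over all tree rates.

\begin{theorem}\label{all}
Let $\tau\in(2,3]$. For every $\lambda_\T>0$, coexistence holds for all large enough $\lambda_\B$.
\end{theorem}

\begin{remark}
We do not obtain the threshold for $\tau=5/2$ or $\tau\ge3$. Also, our extinction time is $e^{o(n)}$, whereas \cite{FV} obtain a polynomial time in the smaller region $\lambda_\B\le\lambda_\T$. We leave open whether extinction is polynomial throughout part (a).
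\end{remark}

The two formulas have the following origin. If a neighbour is a tree with probability $\Theta$, then a vertex of degree $k$ receives trees at rate $a=\lambda_\T k\Theta$. For $\tau<5/2$ the relevant hubs are rarely reoccupied by their own offspring. A bush arrow then succeeds with probability $1/(1+a)$, and the new bush lives for a mean time $1/(1+a)$. Averaging over $k$ gives the reproduction number $r(\tau-2)$, where $r=\lambda_\B/\lambda_\T$. This is also what the mean-field equations give, for every $\tau\in(2,3)$.

For $\tau>5/2$, a hub and its neighbours sustain a population of rate $\lambda$ for a time of about $e^{\lambda^2k}$. The trees then hold the hubs above some degree $K$. The bushes can hold a hub of degree between $K/r^2$ and $K$ until a tree arrives, which takes a mean time $1/a$. The reproduction number becomes $r(r^{2\tau-4}-1)$. The scale $K$ comes from \cite{MVY}. A related picture, in which hubs are removed by immunisation instead of by a competitor, is studied in \cite{FJ}.

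The main difficulty is part (a). As in \cite{FV}, we bound the trees from below by independent \emph{bonsais}, but here they must have asymptotically the correct rates. Earlier space-time dominations of independent processes by the contact process \cite{BB} concern a subset of the vertices; ours is closer in spirit to the hidden Markov chain comparison of \cite{Bro}. Even among bonsais, counting bush paths is not enough, because rare regions without trees support exponentially many of them. We control these regions by a recursion inspired by \cite{BNNS,NNS}, taking a whole downward path at each step so that constant losses do not accumulate. For part (b), we embed a supercritical branching structure and connect it to the initial bushes using expansion, in the spirit of \cite{ABS}.

Section \ref{s2} introduces the scales and the estimates on stars. Section \ref{s3} proves displacement, Section \ref{s4} proves both coexistence results, and Section \ref{s5} verifies the graph properties used along the way.

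\section{Preliminaries on the configuration model and the contact process}\label{s2}

\subsection{Configuration model}

Let $\mathbb T$ be the Galton--Watson graph whose root $\mathsf o$ has offspring law $p$ and whose other vertices have offspring law $q(k)=(k+1)p(k+1)/\sum_jjp(j)$. (We reserve the word ``tree'' for the species.) Write $k_v$ for the number of children of $v$. The average over the vertices of $G_n$ of a bounded function of the ball of a fixed radius converges in probability to its mean at $\mathsf o$; see \cite[Theorem 4.1]{vdH}. Erasure does not affect this, since only $o(n)$ of these balls contain a loop or a parallel edge.

In the proof of Theorem \ref{main} we write
\[
\lambda=\lambda_\T,\qquad \mu=\lambda_\B=r\lambda,\qquad \ell=\log(1/\lambda),\qquad\alpha=\tau-2 .
\]
Increasing $\lambda_\B$ only adds bushes, so it suffices to treat this value of $\lambda_\B$, with $r>1$ fixed. Constants $c,C$ do not depend on $\lambda$, and $o(1)$ refers to $\lambda\to0$, uniformly in the stated ranges, unless $n$ is involved. We have $q(k)\sim bk^{-1-\alpha}$ for some $b>0$. Define $K$ and $\Theta$ as follows:
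\begin{align*}
\text{Case I }(\alpha<1/2):&\qquad \lambda bK^{1-\alpha}=\pi^{-1}\sin(\pi\alpha),&&\Theta=1/(\lambda K);\\
\text{Case II }(\alpha>1/2):&\qquad K=(2\alpha-1)\ell/\lambda^2,&&\Theta=q([K,\infty)).
\end{align*}
In both cases put
\[
t_0=1/(\lambda K\Theta),\qquad L=t_0\ell^5 .
\]
The following facts are immediate. In both cases $\Theta\asymp K^{-\alpha}$, the quantities $\lambda L$ and $\lambda^2/\Theta$ are at most a positive power of $\lambda$, and
\begin{equation}\label{sums}
\lambda\sum_{k\le xK}kq(k)\le Cx^{1-\alpha}/t_0,\qquad \sum_kq(k)(1\wedge\lambda^2k)\le C\lambda^{2\alpha}\le C\ell\Theta .
\end{equation}
In Case I, $t_0=1$, and $\lambda^2K$ and $\lambda^{2\alpha}/\Theta$ are at most a positive power of $\lambda$. Evaluating two beta integrals gives, for fixed $s>0$,
\begin{equation}\label{beta}
\lambda\sum_k\frac{kq(k)}{1+sk/K}\to s^{\alpha-1},\qquad \lambda\sum_k\frac{kq(k)}{(1+sk/K)^2}\to\alpha s^{\alpha-1}.
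\end{equation}
In Case II, $t_0=\lambda^{1-2\alpha+o(1)}$, $t_0\le e^{\lambda^2K}\le t_0\ell$, and
\begin{equation}\label{niche}
\mu\sum_{K/r^2\le k\le K}\frac{kq(k)}{\lambda k\Theta}\to r(r^{2\alpha}-1).
\end{equation}
Let $R(r)=\alpha r$ in Case I and $R(r)=r(r^{2\alpha}-1)$ in Case II. Then $R$ is increasing and $R(r_\tau)=1$.

\subsection{Contact process}

The \emph{backward cluster} of a set of space-time points is the union of the paths that end in it. By time reversal it evolves as a contact process. We use the FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}: two square-integrable functions that both increase with some types of mark and decrease with the others are positively correlated. In particular, a law with an increasing density with respect to a Poisson law dominates that law.

The sharp exponent in the next lemma is known \cite{HD}. We prove the version we need.

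\begin{lemma}\label{star}
For each $\eps\in(0,1/10)$ there is $C$ such that the following holds for the contact process with rate $\lambda\le1/C$ on a star with $k$ leaves. Put $m=\lambda^2k$.
\begin{itemize}
\item[(a)] If $k\le\lambda^{-3}$, the process started from full occupancy dies by time $9\ell$ with probability at least $e^{-m}/C$. Hence its mean lifetime is at most $C\ell e^m$.
\item[(b)] If $m\ge C$ and the centre is initially occupied, there is a stopping time $\sigma$, before which the process is alive, such that
\[
\P(\sigma\le t)\le Cm^{-1/2}+Cte^{-(1-6\eps)m},
\]
and $\P(\text{centre empty at }t,\ \sigma>t)\le C/m$ for $t\ge Cm$.
\item[(c)] If $m\ge C$ and the centre also receives births from outside at rate $a\in[e^{-(1-6\eps)m},m]$, then from any initial state $\P(\text{centre empty at }t)\le C/m$ for $t\ge Cm/a$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $u$ be the first death mark of the centre after $4\ell$, which is before $5\ell$ with probability $1-\lambda$. Call a leaf dangerous if it has no death mark in $[0,u]$, or none in $[u,u+4\ell]$, or if the death-free interval of the leaf containing $u$ has an incoming arrow before $u$ and an outgoing arrow after $u$. Given $u$, the leaves are independently dangerous with probability at most $\lambda^2+2\lambda^4$. If none is dangerous, the process dies by $u+4\ell$.

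For (b) and (c), take $a=0$ in (b). Let $j$ be the number of occupied leaves, and put $w=1/(1+(1-\eps)\lambda)$. Define $F=w^j$ and $\nu=\lambda j+a$ if the centre is empty, and $F=m^{-1/2}w^j$ and $\nu=m$ if it is occupied. The generator $\mathcal L$ satisfies, in these two cases respectively,
\begin{align*}
\mathcal LF/F&=(1-\eps)\lambda j-(\lambda j+a)(1-m^{-1/2}),\\
\mathcal LF/F&=(1-\eps)\lambda\big(j-\lambda(k-j)w\big)+m^{1/2}-1 .
\end{align*}
The first expression is at most $-\eps\nu/4$, and so is the second if $j\le(1-\eps)\lambda k$. For larger $j$ we have $w^j\le e^{-(1-2\eps)\lambda j}$ with $\lambda j\ge(1-\eps)m$. So in every state
\begin{equation}\label{drift}
\mathcal LF\le-\tfrac\eps4\nu F+e^{-(1-4\eps)m}.
\end{equation}
In (b), let $\sigma$ be the first time that the centre is empty and $\lambda j\le1$. Then $F_\sigma\ge1/e$, and optional stopping gives the bound on $\sigma$. Before $\sigma$ we have $\nu\ge1$. In (c), put $\sigma=\infty$ and note that $\nu\ge a$.

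In both cases \eqref{drift} gives $\E[F_t;\sigma>t]\le Ce^{-2\eps m}$ from one time unit before the stated range of $t$ onwards. Since $F\ge m^{-1/2}e^{-\eps m}$ when $j<\eps\lambda k$, it follows that $\P(j_t<\eps\lambda k,\ \sigma>t)\le1/m$. Therefore $y(t)=\P(\text{centre empty at }t,\ \sigma>t)$ satisfies $y'\le2-\eps my$, and the claims follow.
\end{proof}

\section{No coexistence: the case $r<r_\tau$}\label{s3}

Throughout this section $1<r<r_\tau$.

\subsection{Graph conditions}

The one property of $G_n$ needed beyond local convergence is the following. It is a version, for the erased model, of the reduction to $\mathbb T$ in \cite{MVY}, and is proved in Section \ref{s5}.

\begin{lemma}\label{survive}
Fix $A$ and a small $\lambda$. Reveal a ball of fixed radius around a uniform vertex of $G_n$, and start a contact process of rate $\lambda$ from a vertex of this ball. The probability that it visits more than $N$ vertices but dies before time $n^A$ tends to $0$ as $n\to\infty$ and then $N\to\infty$.
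\end{lemma}

Let $\mathbb T_N$ consist of generations $0,\dots,N$ of $\mathbb T$. Let $\xi^N$ be the stationary tree process on $\mathbb T_N$ with generation $N$ permanently occupied. Thus a point is occupied when its backward tree cluster reaches generation $N$. Let $E(S,d)$ be the event that some bush path ending at $(\mathsf o,0)$ avoids the trees and either has duration $S$ or visits generation $d$.

\begin{proposition}\label{local}
For $\lambda$ small, with the trees given by $\xi^N$,
\[
\lim_{S\to\infty}\limsup_{d\to\infty}\sup_{N>d}\P(E(S,d))=0 .
\]
\end{proposition}

We first show how this gives displacement.

\begin{proof}[Proof of Theorem \ref{main}(a)]
Let $\xi$ be the tree process on $G_n$ started from full occupancy. By \cite[Theorem 1.2]{FV}, for equal rates there is $A$ such that, uniformly in the initial configuration, both types are present at time $n^A$ with probability $o(1)$. With equal rates the two types can be driven by the same marks, and bushes started on the complement of $\T_0$ then occupy $\xi_t\setminus\T_t$. So, with probability $1-o(1)$, from time $n^A$ onwards the trees are either extinct or equal to $\xi$.

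Put $t=2n^A$ and let $v$ be a uniform vertex. If the trees equal $\xi$ and $v\in\B_t$, then $E(S,d)$ occurs at $(v,t)$ with the trees given by $\xi$. Couple the ball of radius $N$ around $v$ with $\mathbb T_N$. Within distance $d$ of $v$ and during $[t-S,t]$, each of $\xi$ and $\xi^N$ is determined by the marks and by its values at finitely many points. These are the vertices at time $t-S$ and the tails of the tree arrows entering from distance $d+1$.

If $\xi^N=1$ at such a point, its backward cluster visits at least $N-d-1$ vertices. By Lemma \ref{survive}, $\xi=1$ there too, outside an event whose probability vanishes as $n\to\infty$ and then $N\to\infty$. Proposition \ref{local} and Markov's inequality now show that
\[
\sup_{\T_0,\B_0}\P(\T_t\ne\varnothing,\ |\B_t|>\gamma n)\to0
\]
in probability, for every $\gamma>0$. The Markov property extends this to later times.

Finally, suppose there are at most $\gamma'n$ bushes. Since $p$ has finite mean, their total degree is an arbitrarily small multiple of $n$ when $\gamma'$ is small. So for small $\gamma'$, with probability at least $e^{-\gamma n/2}$, each of them has a death mark and sends no arrow in the next unit of time. Thus each period of length $t+1$ eliminates one of the types with conditional probability at least $e^{-\gamma n/2}/2$. This gives the bound at time $e^{\gamma n}$.
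\end{proof}

\subsection{The bonsai process}

We take $\eps>0$ small, then $\delta>0$ small, and then $\lambda$ small. Put
\[
K_-=\lambda^\delta K,\quad K_1=\lambda^{-\delta\alpha/2}K,\quad K_+=\lambda^{-\delta}K,\quad\theta=(1-4\eps)\Theta,\quad a_k=\lambda k\theta .
\]
A \emph{hub} is a non-root vertex with at least $K_-$ children.

A \emph{unit} of size $k$ is a single vertex in Case I, and a star with $\lceil(1-\eps)k\rceil$ leaves in Case II. It carries tree marks, and its centre receives Poisson \emph{inputs} at rate $a_k$. Its \emph{output} is the process $\eta$ with $\eta(t)=1$ if a tree path in the unit leads from an input in $[t-L,t]$ to the centre at time $t$, and $\eta(t)=0$ otherwise. In a \emph{pruned} unit the rates of arrows and inputs are multiplied by $e^{-\lambda L}$, and those of death marks by $e^{\lambda L}$. These factors are $1+o(1)$.

Let $f(k)=\P(\eta(t)=0)$ for a pruned unit. In Case I, a direct computation gives
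\begin{equation}\label{f1}
f(k)=\frac{1+o(1)}{1+a_k},\qquad1-f(k)=\frac{(1+o(1))a_k}{1+a_k}.
\end{equation}
In Case II,
\begin{equation}\label{f2}
f(k)\le C/(\lambda^2k)\qquad\text{for }k\ge(1+3\eps)K .
\end{equation}
This is Lemma \ref{star}(c) with $\eps/20$ in place of $\eps$, because here $m\ge(1+\eps)\lambda^2K$, $a_k\ge ce^{-\lambda^2K}$ and $m/a_k\asymp t_0\ell\ll L$. By \eqref{beta}, \eqref{f1} and \eqref{f2}, in both cases
\begin{equation}\label{self}
\sum_{k\ge K_-}q(k)(1-f(k))\ge(1+c)\theta .
\end{equation}

Fix $\Delta_0$ with $q([0,\Delta_0])\ge1-\eps/2$. We define \emph{good} hubs in $\mathbb T_N$ from the last generation upwards. All hubs in generation $N$ are good. Any other hub $x$ is good if
\[
\sum_{y\text{ good hub, child of }x}(1-f(k_y))\ge\theta k_x
\]
and if at least $(1-\eps)k_x$ of its children have at most $\Delta_0$ children. The remaining hubs are \emph{bad}.

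Suppose $(X_i,Y_i)$ are i.i.d., with $X_i\in[0,1]$, $Y_i\ge0$, $\E X_i\ge(1+c)x$ and $\E Y_i=o(x)$. Taking a small constant $h>0$ gives
\begin{equation}\label{chernoff}
\E\Big[\mathds 1\Big\{\sum_{i\le k}X_i<kx\Big\}\prod_{i\le k}(1+Y_i)\Big]\le\big(e^{hx}(\E e^{-hX_1}+\E Y_1)\big)^k\le e^{-c'kx}.
\end{equation}
Note that $\theta K_-$ is at least a positive power of $1/\lambda$. Using \eqref{self} and \eqref{chernoff} with $Y_i=0$, induction on the generation shows that a hub with $k$ children is bad with probability at most $2e^{-c\theta k}=o(1)$. It also shows that in every generation the contribution $(1-f(k_y))\mathds 1\{y\text{ good hub}\}$ of a child has mean at least $(1+c)\theta$, with a smaller $c>0$.

\begin{lemma}\label{bonsai}
Given $\mathbb T$ and $S$, we can couple $\xi^N$ with independent processes $\eta_v$ so that $\eta_v\le\xi^N(v)$ during $[-S,0]$. Here $\eta_v$ is the output of a pruned unit of size $k_v$ if $v$ is a good hub, and $\eta_v\equiv0$ otherwise.
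\end{lemma}

\begin{proof}
We work upwards, considering generation $i$ during $[-S-(i+1)L,0]$. The good hubs in generation $N$ may be given arbitrary independent unpruned units, since they are always trees. Suppose that the good hubs in some generation have independent unpruned units whose outputs lie below $\xi^N$. Suppose also that these are independent of the pruned units already built further down.

Let $x$ be a good hub one generation higher, and let $\omega$ denote the units of its good children $y$. Let $\Pi$ be the set of times at which a tree arrow goes from such a $y$ to $x$ while the output of $y$ is $1$. Given $\omega$, this is a Poisson process with intensity $\Lambda(s)$, equal to $\lambda$ times the sum of these outputs. Given $\Pi=\{s_1,\dots,s_j\}$, the density of $\omega$ with respect to the pruned law is proportional to
\[
\exp\Big(\lambda L(n_+-n_-)-\int\Lambda\Big)\prod_{i\le j}\Lambda(s_i),
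\]
where $n_+$ counts arrows and inputs and $n_-$ counts death marks. A single mark changes $\int\Lambda$ by at most $\lambda L$, so this density is increasing. Hence the conditional law of $\omega$ dominates the pruned law, whatever $\Pi$ is. In particular,
\[
\E[\Lambda(s)\mid\Pi]\ge\lambda\sum_y(1-f(k_y))\ge a_{k_x}.
\]
The left side is the factor by which the density of $\Pi$, relative to a unit-rate Poisson process, is multiplied when a point is added at $s$. So $\Pi$ has an increasing density relative to a Poisson process of rate $a_{k_x}$, and dominates it.

By Strassen's theorem we obtain pruned units below $\omega$ that are independent of $\Pi$, together with a Poisson process of rate $a_{k_x}$ inside $\Pi$. We use the latter as the inputs of $x$. We complete the unit of $x$ with its actual tree marks, taking as leaves, in Case II, children with at most $\Delta_0$ children. These marks have not been used before, and the output lies below $\xi^N(x)$. A unit whose parent is not a good hub is pruned directly, by thinning and adding marks. This completes the induction.
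\end{proof}

We say that $v$ holds a \emph{bonsai} when $\eta_v=1$. A non-root vertex is \emph{regular} if it is not a hub, or is a good hub with at most $K_+$ children. All other vertices are \emph{irregular}.

\subsection{Bushes around a single vertex}

Attach to each $v$ a further $k_v$ \emph{dummy leaves}, which have their own bush marks and never hold bonsais. A \emph{local path} at $v$ is a bush path in the star formed by $v$ and its dummy leaves that visits $v$ only while $\eta_v=0$.

For a regular $v$ with $k$ children, let $g_k(t)$ be the probability that a local path leads from $(v,0)$ to $(v,t)$. Let $h_k(t)$ be the probability that some local path, with any endpoints, spans $[0,t]$. Both are unchanged if the direction of time is reversed. Put
\[
\kappa=1/(t_0\ell^3),\qquad\hat g(k)=\int_0^\infty e^{\kappa t}g_k(t)\,dt,\qquad\pi(k)=1\wedge(K_1/k).
\]
We will use that a local path from $(v,0)$ can leave $v$ and return with probability at most $\mu^2k$. This is a first moment bound, since the first such excursion begins before the first death mark at $v$.

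\begin{lemma}\label{one}
For $k\le K_+$ we have $h_k(t)\le Ce^{-ct/(t_0\ell)}$. Moreover, for a constant $\rho<1$,
\[
\mu\sum_{k\le K_+}kq(k)\,\hat g(k)/\pi(k)\le\rho .
\]
\end{lemma}

\begin{proof}
Lemma \ref{star}(a) gives $h_k(t)\le C\exp(-cte^{-\mu^2k}/\ell)$. This proves the first claim in Case I, where $\mu^2K_+\to0$. It also proves it in Case II for $k\le K':=(1-\eps)K/r^2$, where $e^{\mu^2k}\le t_0^{1-\eps+o(1)}$.

Now consider Case II with $K'<k\le K_+$. Put $t_1=\lambda^{-2\delta}$ and $m=\lambda^2k$, so that $c\ell\le m\ll t_1\ll L$. Suppose there is an input at time $0$, and run the tree process in the unit from this input alone. Let $V$ be the set of times in $[t_1/2,t_1]$ at which its centre is empty. Put $u=3t_1/4$ and $\Phi=\int_Ve^{-|s-u|}ds$. For $\delta$ small, Lemma \ref{star}(b) and Markov's inequality show that $u\notin V$ and $\Phi\le m^{-3/4}$ with probability $1-o(1)$.

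On this event, a local path spanning $[0,t_1]$ must be at a dummy leaf at time $u$. Either that leaf has no death mark for a time $t_1/4$ just before or just after $u$, or the stay begins and ends with arrows at times in $V$. The probability of this is at most $2ke^{-t_1/4}+\mu^2k\Phi^2=o(1)$.

Cut time into blocks of length $t_1\ell$, noting that $a_kt_1\ell\to0$. Independently for each block, with probability $(1-o(1))a_kt_1\ell$, it contains an input that stops all local paths in this way. Therefore
\begin{equation}\label{kill}
h_k(t)\le(1+o(1))e^{-(1-o(1))a_kt}\qquad(K'<k\le K_+).
\end{equation}
As $a_k\ge c/t_0$, the first claim follows. Splitting the integral at $t_0\ell^{5/2}$, it gives $\hat g(k)\le(1+o(1))G(k)+O(\lambda^{10})$, where $G(k)=\int_0^\infty g_k$. It remains to bound the sum with $G$ in place of $\hat g$.

\emph{Case I.} Paths that use a dummy leaf contribute at most $\int(\mu^2k\wedge h_k)\le C\mu^2k\ell^2$ to $G(k)$, and hence $o(1)$ to the sum. The path that stays at $v$ contributes at most $1$ to $G(k)$ if $k<K_-$, and hence $o(1)$ to the sum by \eqref{sums}. For a hub it contributes $(1+o(1))(1+a_k)^{-2}$, by \eqref{f1}. If $k>K_1$ then $1/\pi(k)\le C(K/K_1)(1+a_k)$, so these terms sum to $o(1)$ by \eqref{beta}. The remaining terms give at most $\alpha r(1-4\eps)^{\alpha-1}+o(1)$.

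\emph{Case II.} For $k\le K'$ we have $G(k)\le t_0^{1-\eps+o(1)}$, and these terms sum to $o(1)$ by \eqref{sums}. For $k\ge(1+3\eps)K$ we have $g_k(t)\le f(k)\wedge h_k(t)$. So \eqref{f2} and \eqref{kill} give $G(k)\le C(\log m)/(ma_k)$, with $m=\lambda^2k$. Hence $G(k)/\pi(k)=o(1/a_k)$, and these terms also sum to $o(1)$. For the remaining $k$, we have $\pi(k)=1$ and $G(k)\le(1+o(1))/a_k$. As in \eqref{niche}, they give $r(r^{2\alpha}-1)+O(\eps)+o(1)$.

In both cases the sum is at most $R(r)+O(\eps)+o(1)$, and $R(r)<1$.
\end{proof}

\subsection{Extinction of the bushes among bonsais}

We now prove Proposition \ref{local}. By Lemma \ref{bonsai}, we may replace the trees by bonsais. We reverse time, so that bush paths start at $(\mathsf o,0)$. The processes $\eta_v$ are still independent, stationary and monotone in their marks. The restrictions of $\eta_v$ to time intervals at distance $L$ or more are independent. Until the last subsection, $\mathbb T$ is fixed.

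\subsubsection{Separating immediate returns}

A \emph{split path} is a bush path in $\mathbb T_N$ with its dummy leaves that avoids bonsais and obeys one rule. After entering $v$ from its parent, it may not step back to the parent until it has left $v$ and returned. The dummy leaves stand in for the forbidden immediate returns.

\begin{lemma}\label{split}
$\P(E(S,d))\le\P(\text{a split path from }(\mathsf o,0)\text{ has duration }S)+(1-e^{-S}/2)^d$.
\end{lemma}

\begin{proof}
Condition on the bonsais. A split path at $v$ is in state $v^\circ$ if it may not yet step to the parent, and in state $v^\bullet$ otherwise. Match each child $v$ with a dummy leaf $v'$ of its parent. For a set $U$ of states and dummy leaves, let $\varphi_t(U)$ be the probability that a split path starting from $U$ at time $t$ reaches generation $d$ or lasts until time $S$. As the probability of a union of events indexed by $U$, this is increasing and submodular in $U$. It solves the backward equation for the split dynamics.

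In the original bush process from $(\mathsf o,0)$, represent a bush born from the parent at $v$ by $\{v^\circ,v'\}$. Represent the initial bush, and any bush that has received an arrow from an occupied child, by $\{v^\bullet\}$. Let $U_t$ be the resulting set.

A birth from the parent adds $v^\circ$ and $v'$ together, and a death removes them together. The split dynamics makes these changes separately, each at the same rate. By submodularity, the joint change in $\varphi_t$ is at most the sum of the separate changes. A birth onto the parent occurs at the same rate in both dynamics, from $v^\bullet$ or from $v'$. After it, or after the arrival of a bonsai, $U_t$ is contained in the set given by the split dynamics. The other split transitions only add elements. So $\varphi_t(U_t)$, stopped on reaching generation $d$, is a supermartingale. Thus $\P(E(S,d))\le\varphi_0(\{\mathsf o^\bullet\})$ on average over the bonsais.

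Now follow the split dynamics in time order. For each pair $v,v'$, consider the first arrow sent to either by the occupied parent. With conditional probability $e^{-S}/2$, it goes to $v'$ and $v'$ then has no death mark for time $S$. Reaching generation $d$ takes at least $d$ such trials, and one success gives a path of duration $S$.
\end{proof}

\subsubsection{A recursion along paths}

Put $\pi_v=\pi(k_v)$ for good hubs and $\pi_v=1$ otherwise. Give each bush arrow from $v$ to a child an independent coin with success probability $\pi_v$. The arrow is \emph{live} if its coin succeeds or if $\eta_v=0$ at that time. By \eqref{f1} and \eqref{f2}, this has probability at most $2\pi_v$.

For $y\ne\mathsf o$, a \emph{$y$-path} is a split path that begins with a live arrow into $y$ from its parent and stays among $y$, its descendants and their dummy leaves. It may also end with an arrow back to the parent. Bonsais at the parent are ignored on the first and last step. A $y$-path is \emph{wild} if
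\begin{itemize}
\item[(W1)] it enters an irregular vertex, or
\item[(W2)] it has duration at least $L$, or
\item[(W3)] it steps from a non-dummy vertex to its parent.
\end{itemize}
We call $y$ \emph{quiet at $t$} if no wild $y$-path is present at any time in $[t,t+3L]$. Put $W_y=1/\P(y\text{ is quiet at }0)-1$.

Call $v$ \emph{clear at $t$} if no local path at $v$ spans $[t,t+L]$. For irregular $v$, we count here only local paths that start at $v$ itself, at any time up to $t$. Let $c_v$ be the probability of being clear. For regular $v$, Lemma \ref{one} gives $c_v=1-o(1)$. For irregular $v$,
\begin{equation}\label{clear}
c_v\ge\tfrac12\exp\big(-3\mu^2k_v\,\P(\eta_v(0)=0)\big).
\end{equation}
Indeed, with probability more than $1/2$ the first bush death $u$ at $v$ after $t$ comes before $t+1$. Put $\Phi=\int_{-\infty}^u(1-\eta_v(s))e^{s-u}ds$. Given $u$ and $\eta_v$, each dummy leaf independently is occupied from $v$ at time $u$, and then returns or lives until $t+L$, with probability at most $2\mu^2\Phi$. Jensen's inequality gives \eqref{clear}.

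Finally, define
\[
(b_v,\chi_v)=\begin{cases}\big(e^{12\mu L}/(c_v\pi_v),\ \ e^{-\kappa L}+\mu L(1\wedge\mu^2k_v)\big)&\text{if $v$ is regular},\\ \big(e^{12\mu L}/c_v,\ \ 1\big)&\text{if $v$ is irregular}.\end{cases}
\]
For $z$ equal to $y$ or a descendant of it, let $[y,z]$ be the set of vertices on the line from $y$ to $z$, and let $[y,z)$ omit $z$. The \emph{side vertices} are the children of vertices of $[y,z]$ that are not in $[y,z]$.

\begin{lemma}\label{rec}
If $y$ has parent $x$, then
\begin{equation}\label{recursion}
W_y\le2\pi_x\cdot C\mu L\sum_z\chi_zb_z\prod_{v\in[y,z)}\mu\hat g(k_v)b_v\prod_{u\text{ side}}(1+W_u),
\end{equation}
where the sum is over those $z$ for which all vertices of $[y,z)$ are regular.
\end{lemma}

\begin{proof}
\emph{Step 1: cuts.} Fix $z$. Call $t$ a \emph{cut} if
\begin{itemize}
\item the edges along $[y,z]$ and the edge $xy$ carry no bush arrow during $[t,t+6L]$,
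\item every vertex of $[y,z]$ is clear at $t$, and
\item every side vertex is quiet at $t$.
\end{itemize}
By FKG, the probability $P_z$ of this satisfies
\begin{equation}\label{cut}
1/P_z\le\prod_{v\in[y,z]}\frac{e^{12\mu L}}{c_v}\prod_{u\text{ side}}(1+W_u).
\end{equation}
If $t$ is a cut, no $y$-path starts during $[t,t+6L]$. A $y$-path present at time $t$ either ends before $t+L$, or by then has begun an excursion into some side vertex $u$ that meets $[t,t+L]$. This excursion is a $u$-path and is not wild, so it does not return and lasts less than $L$. Hence the $y$-path ends by $t+2L$, and $y$ is quiet at $t+3L$.

\emph{Step 2: waiting for a cut.} Let $I$ be the least integer $i\ge3$ such that $iL$ is a cut when all paths starting before time $0$ are disregarded. We claim that
\begin{equation}\label{kac}
\E I\le13/P_z .
\end{equation}
Whether $t$ is a cut depends only on the bush marks, coins and bonsais up to time $t+6L$, because a wild path meeting $[t,t+3L]$ is already wild by $t+4L$. For $j\ge3$, consider the event that $-(j+7)L$ is a cut, but that none of $-(j-3)L,\dots,-L,0$ is a cut, even when paths starting before $-jL$ are disregarded. By independence, it has probability $P_z\P(I>j)$.

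On this event, the last cut among the non-positive multiples of $L$ is one of the ten points $-(j+7)L,\dots,-(j-2)L$. So no outcome belongs to more than ten of these events. Summing over $j$ gives \eqref{kac}.

\emph{Step 3: the last quiet time.} Let $\mathcal S_z$ be the event that some $y$-path starting in $[0,L]$ first becomes wild at $z$. This means that it enters the irregular vertex $z$, or reaches duration $L$ at $z$ or a dummy leaf of $z$, or steps up from $z$. Before that it has only moved down through regular vertices, by local paths and arrows. If $z$ is irregular, we enlarge $\mathcal S_z$ by ignoring $\eta_z$.

As $\mathbb T_N$ is finite, $y$ is almost surely quiet at arbitrarily early multiples of $L$. Suppose it is not quiet at $0$, and that $-jL$ is the last earlier multiple at which it is. Shift time so that it is quiet at $-3L$ but not at $-2L,\dots,(j-3)L$. All the wild paths responsible for this start after $0$, and one of them starts in $[0,L]$. So some $\mathcal S_z$ occurs. By the argument of Step 1, the corresponding $I$ satisfies $I+3>j-3$.

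Being quiet is a decreasing event, while $\mathcal S_z\cap\{I>j-6\}$ is increasing. So FKG gives
\begin{equation}\label{last}
W_y\le\sum_z\sum_{j\ge1}\P(\mathcal S_z,\ I>j-6).
\end{equation}

\emph{Step 4: decoupling.} Define $I^*\ge I$ like $I$, but treat as live every arrow sent during $[0,3L]$ from a regular vertex of $[y,z]$ to a side vertex. The event $\mathcal S_z$ depends on the arrows along the line, on the first arrow being live, and on the local marks and bonsais of the regular vertices of the line, all up to time $2L$. The variable $I^*$ involves these only after time $3L$. So the two are independent.

Among the arrows just declared live, choose one that starts the wild path with the latest end, if there is any. The choice and $I^*$ are independent of the coins of these arrows. If the chosen coin succeeds, then $I=I^*$. Therefore
\[
\E I\ge\E I^*\prod_{v\in[y,z]\text{ regular}}\pi_v .
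\]
By \eqref{kac}, the sum over $j$ in \eqref{last} is at most $C\,\P(\mathcal S_z)/(P_z\prod_{v\text{ regular}}\pi_v)$.

\emph{Step 5: the initial segment.} We bound $\P(\mathcal S_z)$ by summing over the times of the arrows along the line. The first arrow contributes at most $2\pi_x\mu L$, and a stay of duration $t_v$ at $v\in[y,z)$ contributes $\mu g_{k_v}(t_v)\,dt_v$. For (W1) there is no further factor. For (W2) the last factor is
\[
h_{k_z}\Big(L-\sum t_v\Big)\le Ce^{-\kappa L}\prod e^{\kappa t_v}.
\]
For (W3), the rule for split paths requires a completed excursion to a dummy leaf of $z$, as well as an upward arrow within time $L$. This has probability at most $(1\wedge\mu^2k_z)\mu L$. Hence
\[
\P(\mathcal S_z)\le2\pi_x\cdot C\mu L\,\chi_z\prod_{v\in[y,z)}\mu\hat g(k_v).
\]
Together with \eqref{cut} and \eqref{last}, this proves the lemma.
\end{proof}

\subsubsection{Averaging over the graph}

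\begin{proof}[Proof of Proposition \ref{local}]
Define $Z_y$ recursively by the right side of \eqref{recursion}, with the factor $2\pi_x$ removed and each $W_u$ replaced by $2\pi_vZ_u$, where $v$ is the parent of $u$. Then $W_y\le2\pi_xZ_y$, and $Z_y$ depends only on $y$ and its descendants. We show by induction from generation $N$ upwards that
\[
\E Z_y\le\bar Z:=\lambda^{3\delta\alpha/4}/K .
\]

Average \eqref{recursion} one vertex at a time. For a vertex of $[y,z)$ with $k$ children, bound the indicator of being regular by $\mathds 1\{k\le K_+\}$. There are $k$ choices for the next vertex. The other children contribute at most
\[
(1+2\pi(k)\bar Z)^k\le e^{2K_1\bar Z}=1+o(1).
\]
By Lemma \ref{one}, each vertex of $[y,z)$ therefore contributes at most $\rho+o(1)<1$. So the sum over the length of the line converges.

The endpoint $z$ and its children contribute as follows.
\begin{itemize}
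\item If $z$ is regular, then $b_z\le2\lambda^{-\delta}$. By \eqref{sums}, the contribution is at most $C\lambda^{-\delta}(e^{-\ell^2}+\mu L\ell\Theta)\le\lambda^{\delta\alpha}\Theta$ for $\delta$ small.
\item If $z$ is a good hub with $k_z>K_+$, then $b_z\le C$ by \eqref{f1}, \eqref{f2} and \eqref{clear}. The contribution is at most $Cq([K_+,\infty))\le C\lambda^{\delta\alpha}\Theta$.
\item If $z$ is bad, apply \eqref{chernoff} with $Y_u=2Z_u$ to each of the two conditions for being good; this is allowed since $\bar Z=o(\theta)$. With \eqref{clear}, the contribution is at most $C\sum_{k\ge K_-}q(k)e^{3\mu^2k-c\theta k}$. As $\mu^2=o(\theta)$, this is smaller than any power of $\lambda$.
\end{itemize}
Thus $\E Z_y\le C\mu L\lambda^{\delta\alpha}\Theta\le C\ell^5\lambda^{\delta\alpha}/K\le\bar Z$, which closes the induction.

Finally, apply Steps 1 and 2 to the line consisting of the root alone, which is irregular and has no edge above it. Every split path from $(\mathsf o,0)$ ends by time $(I+2)L$, and
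\[
\E[I\mid k_{\mathsf o}]\le Ce^{3\mu^2k_{\mathsf o}}(1+2\bar Z)^{k_{\mathsf o}}
\]
uniformly in $N$. So the duration of these paths is tight in $N$, and Lemma \ref{split} completes the proof.
\end{proof}

\section{Coexistence}\label{s4}

\subsection{Graph conditions}

The next lemma, also proved in Section \ref{s5}, holds for all $\tau>2$.

\begin{lemma}\label{near}
For all $\gamma,\gamma'>0$ there is $\Delta'$ such that, with high probability, $G_n$ has the following property. If $|B|\ge\gamma n$, then all but $\gamma'n$ vertices are joined to $B$ by a path of at most $\Delta'$ vertices, each of degree at most $\Delta'$.
\end{lemma}

\subsection{A local criterion}

Let $d_0$ be the smallest degree with $p(d_0)>0$. Fix $H\ge2$, $T\ge1$, $d\ge2$ and $\Delta\ge d_0$. A vertex of degree $d_0$ is a \emph{shelter at $t$} if it has a tree death in $[t-H,t-1]$, and if during $[t-H,t+H]$ it has no bush death and its edges carry no tree arrows.

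Consider a line $w=v_0,v_1,\dots,v_d=w'$ in a graph without cycles, where $w$ and $w'$ have degree $d_0$. Let $U$ be the component of $v_1$ when $w$ and $w'$ are removed. A \emph{link} from $w$ to $w'$ consists of a bush arrow $w\to v_1$ in $[0,1]$, followed by a bush path in $U$, followed by a bush arrow $v_{d-1}\to w'$ in $[T-1,T]$. We require that the backward tree cluster of this path, computed in $U$,
\begin{itemize}
\item dies by time $-H$ and stays within distance $\Delta$ of the line, on vertices of degree at most $\Delta$;
\item meets $v_1$ only during $[-H,H]$, and $v_{d-1}$ only during $[T-H,T+H]$.
\end{itemize}
If $w$ is a shelter at $0$ and $w'$ is a shelter at $T$, this cluster is unchanged when computed in the whole graph. So a bush at $(w,0)$ produces a bush at $(w',T)$, whatever the configuration at time $-H$.

Let $\mathfrak m_0$ be the expected number of vertices $w'$ linked from $w$ through a given edge, when the graph beyond that edge is Galton--Watson with offspring law $q$.

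\begin{proposition}\label{crit}
Let $\tau>2$ and $\lambda_\T\ge0$, and suppose that $\mathfrak m_0\,\P(\text{shelter})>1$. Then for every $\gamma>0$ there is $c>0$ such that, with high probability, $G_n$ satisfies $\P(\B_{e^{cn}}\ne\varnothing)\ge1-e^{-cn}$ whenever $|\B_0|\ge\gamma n$.
\end{proposition}

\begin{proof}
A \emph{chain} is a sequence $w_0,\dots,w_J$ along a non-backtracking line, where $w_i$ is a shelter at time $1+H+iT$ and consecutive vertices are joined by correspondingly shifted links. Chains involve only marks after time $1$. Let $V(u,w)$ be the indicator of a chain from $u$ to $w$, and put $V^+(u)=\sum_wV(u,w)$ and $V^-(w)=\sum_uV(u,w)$.

Different links and shelters in a chain use disjoint marks and disjoint parts of the graph. So on $\mathbb T$, with $\mathfrak m=(d_0-1)\mathfrak m_0\P(\text{shelter})>1$,
\begin{equation}\label{moments}
\E V^\pm(\mathsf o)\asymp\mathfrak m^J,\qquad\E V^\pm(\mathsf o)^2\le C\sum_{i\le J}\mathfrak m^i\mathfrak m^{2(J-i)}\le C\mathfrak m^{2J},
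\end{equation}
with constants independent of $J$. For the second moment, let two chains share $i$ links, and discard the next link of each; there are boundedly many choices for those. The remaining parts of the two chains lie in disjoint parts of $\mathbb T$. The count for $V^-$ is the same, since the weight of a sequence of degrees along a line does not depend on the direction of travel.

On $G_n$ we keep only chains whose endpoints have no cycle within distance $Jd+\Delta+1$. By local convergence, with high probability \eqref{moments} holds for averages over the vertices of $G_n$.

Apply Lemma \ref{near} to $\B_0$. For each vertex $u$ that it joins to $\B_0$, fix a joining path, and consider the following event. During $[0,1]$ the vertices of the path receive no tree arrow and have no bush death; each has a tree death in $[0,1/2]$; and bush arrows along the path occur in order during $[1/2,1]$. This event implies $u\in\B_1$. Thin it by an independent coin to get an indicator $X_u$ whose mean is a constant $x=x(\Delta')>0$. Put $X_u=0$ for the remaining vertices. The $X_u$ are independent of the chains, and each is independent of all but $C(\Delta')$ of the others.

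Let $Y_w=\sum_uX_uV(u,w)$. If $Y_w>0$, then $w$ holds a bush at time $T_1=1+H+JT$. By Cauchy--Schwarz,
\begin{align*}
\sum_w\E Y_w&\ge x\big(c\,\mathfrak m^Jn-(\gamma'n)^{1/2}(C\mathfrak m^{2J}n)^{1/2}\big),\\
\sum_w\E Y_w^2&\le Cx^2\mathfrak m^{2J}n+C(\Delta')x\,\mathfrak m^Jn .
\end{align*}
Choose $\gamma'$ small, and then $J$ large. Another use of Cauchy--Schwarz gives $\sum_w\P(Y_w>0)\ge2\gamma_0n$, where $\gamma_0>0$ does not depend on $\gamma$.

The marks on any one vertex or edge, and any one coin, affect boundedly many $Y_w$. The bounded differences inequality therefore gives $|\B_{T_1}|\ge\gamma_0n$ with probability at least $1-e^{-c_1n}$, for some $c_1>0$. This is uniform over all configurations with $|\B_0|\ge\gamma n$. We may assume $\gamma\le\gamma_0$, and iterate.
\end{proof}

\subsection{Proof of coexistence}

\begin{proof}[Proof of Theorem \ref{all}]
Take $d=2$, $T=1$ and $H=2$. Suppose $v_1$ has degree $D\le\Delta$, and let $\lambda_\B\ge\Delta$. A link exists if the first tree death $u\ge0$ at $v_1$ comes before $1/2$, and the interval $[u,u+1/D]$ contains no tree arrow into $v_1$, no bush death at $v_1$, a bush arrow from $w$ in its first half, and one to $w'$ in its second half. This has probability at least $c(\lambda_\T)>0$. So
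\[
\mathfrak m_0\ge c(\lambda_\T)\,q(d_0-1)\sum_{k<\Delta}kq(k),
\]
which diverges with $\Delta$ when $\tau\le3$. The probability of a shelter does not depend on $\Delta$ or $\lambda_\B$. So Proposition \ref{crit} gives survival of the bushes.

The same proposition, with tree rate $0$, applies to a single contact process of any positive rate. Here a link exists if $v_1$ has a tree death in $[-1,0]$, no bush death in $[0,1]$, and the two arrows in the two halves of $[0,1]$. Again $\mathfrak m_0$ diverges with $\Delta$. So the trees also survive for an exponential time from any positive density, at every $\lambda_\T>0$.
\end{proof}

For the sharp result we need an upper bound on the trees. Let $z$ have a parent and a Galton--Watson graph of descendants with offspring law $q$. Run the contact process of rate $\lambda$ from $z$, on $z$ and its descendants. Say that it \emph{escapes} if it visits infinitely many vertices, or if it occupies $z$ after the first death mark at $z$ and then sends an arrow to the parent. Let $\theta^+$ be the probability of escape.

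For a vertex $v$ with $k$ children, call an arrow from $v$ to a child \emph{escaping} if the process it starts escapes. The \emph{star process} is the process restricted to $v$ and its children. We use two observations.

First, suppose no escaping arrow leaves $v$ while $v$ is occupied in the star process. Then $v$ is occupied at the same times in the star process and in the full process, and the latter dies out. Second, the arrows from $v$ to a child are independent of the set of times at which they would escape. So Jensen's inequality gives
\begin{equation}\label{jensen}
\P(\text{no escaping arrow leaves $v$ in a given interval of length }t)\ge e^{-\lambda k\theta^+t}.
\end{equation}

\begin{lemma}\label{upper}
$\theta^+\le(1+o(1))\Theta$.
\end{lemma}

\begin{proof}
Apply the observations at $z$. In the star process a child returns to $z$ with probability at most $\lambda^2k$. In Case I, we count any such return as an escape and use \eqref{jensen} during the first lifetime of $z$. This gives
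\[
\theta^+\le C\lambda^{2\alpha}+\sum_kq(k)\frac{\lambda k\theta^+}{1+\lambda k\theta^+}.
\]
If $\theta^+\ge(1+\eps)\Theta$, then by \eqref{beta} the right side is at most $((1+\eps)^{\alpha-1}+o(1))\theta^+$. This is a contradiction for small $\lambda$.

In Case II, for $k\le(1-\eps)K$, the star process has mean lifetime at most $G=t_0^{1-\eps+o(1)}$ from any state, by Lemma \ref{star}(a). The expected number of escaping arrows sent while $z$ is occupied is at most $\lambda kG\theta^+$. The expected number of arrows sent to the parent after the first death mark is at most $\lambda\cdot\lambda^2k\cdot G$. Summing with \eqref{sums} gives
\[
\theta^+\le q([(1-\eps)K,\infty))+o(1)(\theta^++\lambda^2).
\]
Since $\lambda^2=o(\Theta)$ and $\eps$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b)]
Survival of the trees was shown in the proof of Theorem \ref{all}. We verify the criterion for the bushes when $R(r)>1$.

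Let $v$ have $k-1$ children with independent Galton--Watson descendants, and no other neighbours. Call $v$ \emph{open from $0$ to $t$} if there is a bush path from $(v,0)$ to $(v,t)$ whose backward tree cluster is bounded and meets $v$ only after time $-L$. Let $P_k(t)$ be the probability of this. Fix a small $\eps$ and a large $M$, and put $a=(1+\eps)\lambda k\Theta$.

\emph{Case I.} Let $k\le MK$ and $t\le M$, and use the path that stays at $v$. There is no bush death in $[0,t]$ with probability $e^{-t}$. The backward tree cluster of $\{v\}\times[0,t]$ stays at $v$ for an additional exponential time of mean $1$. A return to $v$ in the star process has probability $O(\lambda^2k)=o(1)$. So \eqref{jensen} and Lemma \ref{upper} give
\[
P_k(t)\ge\frac{e^{-(1+a)t}}{1+a}-o(1).
\]

\emph{Case II.} Let $(1+\eps)K/r^2\le k\le(1-\eps)K$ and $t_0/M\le t\le Mt_0$. By Lemma \ref{star}(a), the backward star process of $\{v\}\times[0,t]$ dies by time $-t_0/\ell$ with probability $1-o(1)$. By \eqref{jensen}, the full backward tree cluster is therefore bounded, and meets $v$ only after $-L$, with probability at least $e^{-at}-o(1)$.

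Consider the children of $v$ that have degree at most a large constant, a tree death in $[-L,0]$, and no tree arrow on any of their edges during $[-L,t]$. During $[0,t]$ their backward tree clusters are just segments. Since $\lambda L\to0$, there are at least $(1-\eps/3)k$ of them with probability $1-o(1)$. The star that they form with $v$ has parameter $m\ge(1+\eps/2)\lambda^2K$ for the bush rate $\mu$. By Lemma \ref{star}(b), with $\eps/20$ in place of $\eps$, it contains a bush path from $(v,0)$ to $(v,t)$ with probability $1-o(1)$. Hence
\[
P_k(t)\ge e^{-at}-o(1).
\]

In both cases, summing and integrating over the stated ranges, put
\[
\varrho=e^{-8\lambda L}\sum_kkq(k)\int\mu e^{-\mu t}P_k(t)\,dt .
\]
By \eqref{beta} and \eqref{niche}, the lower limit of $\varrho$ as $\lambda\to0$, then $M\to\infty$ and $\eps\to0$, is at least $R(r)$. Fix these parameters so that $\varrho>1$. By monotone convergence we can choose $H\ge2L+2$ and $\Delta$ so that $\varrho>1$ still holds when openness also requires the cluster to die by time $-H$ and to stay within distance $\Delta$ of $v$, on vertices of degree at most $\Delta-2$.

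Along a line $v_0,\dots,v_d$, let $s_0$ be the time of the first bush arrow $v_0\to v_1$ after $0$. Let $s_i$ be the time of the first bush arrow $v_i\to v_{i+1}$ after $s_{i-1}$. Require that
\begin{itemize}
\item $s_0\le1$ and $v_d$ has degree $d_0$;
\item for $0<i<d$, the pair $(k_{v_i},s_i-s_{i-1})$ is in the stated range, and $v_i$ is open from $s_{i-1}$ to $s_i$ once its two edges on the line are deleted;
\item for $0<i<d-1$, the edge $v_iv_{i+1}$ has no tree arrow within time $2L$ of $s_i$.
\end{itemize}
The last condition ensures that the backward clusters are not enlarged when the inner edges are restored. So the line carries a link of duration $T$ whenever $s_{d-1}\in[T-1,T]$.

By independence, the expected number of lines satisfying these requirements is at least $c\varrho^d$, with $c>0$ independent of $d$. Since $s_{d-1}\le1+dMt_0$, some integer $T$ gives $\mathfrak m_0\ge c\varrho^d/(2+dMt_0)$. The probability of a shelter depends on $H$ but not on $d$. So Proposition \ref{crit} applies for $d$ large.
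\end{proof}

\section{Proof of graph conditions}\label{s5}

\subsection{Proof of the statement from Section \ref{s3}}

\begin{proof}[Proof of Lemma \ref{survive}]
Take $\zeta>0$ with $2\zeta+1/(\tau-1)<1$, $3\zeta<1$ and $\alpha(1+\zeta)<1$. With high probability the largest stub-count is $n^{1/(\tau-1)+o(1)}$. By Chernoff's bound, with high probability for every $k\le n^\zeta$ at least $cnk^{-1-\alpha}$ vertices have more than $k+1$ stubs.

We pair stubs only as needed. In an exploration with $O(n^\zeta)$ pairings, with high probability every pairing leads to a new vertex. Each pairing has conditional probability at least $ck^{-\alpha}$ of leading to a vertex with more than $k$ further stubs. The adjacencies found in this way are all present in $G_n$.

Fix a large integer $k_0$. Whenever the process first reaches a vertex outside the revealed ball, pair that vertex's stubs. With conditional probability at least $c(k_0,\lambda)>0$, during its first lifetime it gives birth onto a new neighbour with more than $k_0$ further stubs. The probability of visiting $N$ vertices without such an event therefore vanishes as $n\to\infty$ and then $N\to\infty$.

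After the first such event we follow a single line of births. Put $k_{i+1}=\lfloor k_i^{1+\zeta}\rfloor$. At a newly occupied vertex with more than $k_i$ unpaired stubs, pair $k_i$ of them. Except with probability exponentially small in $k_i^{1-\alpha(1+\zeta)}$, at least $ck_i^{1-\alpha(1+\zeta)}$ of the new neighbours have more than $k_{i+1}$ further stubs. The vertex then gives birth onto one of these before dying, except with probability $C\lambda^{-1}k_i^{\alpha(1+\zeta)-1}$. The sum of these failure probabilities tends to $0$ as $k_0\to\infty$.

Stop when $k_i\ge n^{\zeta/2}$. The last vertex is the occupied centre of a star with at least $n^{\zeta/2}$ leaves. By Lemma \ref{star}(b), the process on this star outlives $n^A$ with probability tending to $1$.
\end{proof}

\subsection{Proof of the statement from Section \ref{s4}}

\begin{proof}[Proof of Lemma \ref{near}]
Put $\gamma_1=\min(\gamma,\gamma',1)/3$. By \cite[Lemma 5.2]{FV}, with high probability every set of between $\gamma_1n$ and $(1-\gamma_1)n$ vertices has at least $\gamma_1n/50$ boundary edges. Since $p$ has finite mean, there is $D$ such that with high probability the vertices of degree above $D$ have total degree at most $\gamma_1n/100$.

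Remove these vertices from $B$, and then repeatedly add all neighbours of degree at most $D$. Each round adds at least $\gamma_1n/(100D)$ vertices, until the set has more than $(1-\gamma_1)n$ elements. So at most $100D/\gamma_1$ rounds are needed.
\end{proof}

\end{document}
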